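\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\diff}{\mathfrak{diff}^{1+Lip}(K)}

\begin{document}

\sloppy

\title{Groups of diffeomorphisms of Cantor sets without free subsemigroups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setlength{\parskip}{6pt}

\begin{abstract}
Given a Cantor subset $K$ of $\R$, consider the homeomorphisms of $K$ which agree near each point with a $C^{1+Lip}$-diffeomorphism between intervals. Malicet and Militon proved that a finitely generated group of such maps either contains a free subsemigroup on two generators or is virtually abelian. We give a short and self-contained proof of this theorem, based on two elementary estimates on the lengths of gaps. It needs neither pseudogroups nor the theorems of H\"older and Rosenblatt. The Burnside property, which was a step of the original proof, is obtained as a consequence.
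\end{abstract}

\section{Introduction}

Throughout this article, $K$ is a \emph{Cantor set} in the real line: a nonempty compact subset of $\R$ which contains no interval and has no isolated point. A group which acts smoothly on a manifold and preserves a Cantor subset of an embedded line induces on this subset maps of the following kind.

\begin{definition} \label{def}
A homeomorphism $g$ of $K$ belongs to the group $\diff$ if each point of $K$ lies in an open interval $I$ on which there is a $C^{1}$-diffeomorphism $\tilde g: I \to \tilde g(I) \subset \R$ such that $\tilde g=g$ on $I \cap K$ and $\log|\tilde g'|$ is Lipschitz.
\end{definition}

The maps $\tilde g$ may be increasing or decreasing, and $g$ need not preserve any order on $K$. Diffeomorphism groups of Cantor sets were introduced by Funar and Neretin \cite{FN}. For suitable self-similar sets $K$, they contain the Higman--Thompson groups $V_n$.

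\subsection{Subgroups without free subsemigroups on two generators}

Our purpose is to give a simple proof of the main theorem of \cite{MM}.

\begin{theorem}[Malicet--Militon] \label{main}
If a finitely generated subgroup $G$ of $\diff$ contains no free subsemigroup on two generators, then $G$ has an abelian subgroup of finite index.
\end{theorem}

The model for this statement is a theorem of Navas on diffeomorphisms of the half-line \cite{Nav2,Nav}. For subgroups of Thompson's group $V=V_2$, Bodart, D'Angeli, Perego and Rodaro \cite{BDPR} recently gave another proof, which goes through the theory of context-free graphs. For a general Cantor set, the only earlier proof we know of is that of \cite{MM}.

That proof first derives the Burnside property from Sacksteder's theorem for pseudogroups. A relative form of this property provides a finite index subgroup whose minimal sets are fixed points. The germs at these points are then studied in several stages. They are shown to form a metabelian group by means of H\"older's argument and crossed elements, then a nilpotent group by a theorem of Rosenblatt \cite{Ros}, and finally an abelian group by a variant of Kopell's lemma.

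The proof given here replaces these stages by three observations.
\begin{enumerate}
\item Any compact interval which meets $K$ meets some closed invariant set in a finite nonempty set (Section \ref{sec:finite}). Applied to a large interval, this gives a finite orbit. Applied next to a fixed point, it gives a discrete sequence on which the group acts by shifts, so that commutators eventually fix it.
\item An increasing map which preserves $K$ cannot move the endpoint of a gap by a small amount without fixing it. A distortion estimate therefore yields exact fixed points, and this shows in one step that commutators are trivial near the fixed point (Section \ref{sec:fixed}).
\item The finite index subgroup can be chosen separately near each finite orbit, and compactness does the rest (Section \ref{sec:end}).
\end{enumerate}

The individual tools are classical, and we prove all of them in the form we need. Lemma \ref{contraction} is the distortion argument of Schwartz \cite{Sch} and Sacksteder \cite{Sac}, written directly on $K$. The set $M$ of Section \ref{sec:finite} is a local minimal set in the sense of foliation theory \cite{CC}, and such sets are also used in \cite{MM}. The estimate in Lemma \ref{second} is the one behind Kopell's lemma \cite{Kop}. Lemma \ref{shift} is an abstract form of a lemma of \cite[Section 4.3]{MM}; see also \cite[Section 4.2]{Nav} and, for the underlying idea, Milnor \cite{Mil}. The covering argument of Section \ref{sec:end} is adapted from the proof of the Burnside property in \cite{MM}.

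\subsection{Burnside property}

A group whose elements all have finite order contains no free subsemigroup. If such a group is finitely generated and virtually abelian, it is finite. Theorem \ref{main} thus contains the other main result of \cite{MM}, which is due to R\"over \cite{Rov} in the case of the groups $V_n$.

\begin{corollary}
A finitely generated subgroup of $\diff$ whose elements all have finite order is finite.
\end{corollary}

In the same way, finitely generated subgroups of subexponential growth, and in particular nilpotent ones, are virtually abelian.

\section{Preliminary results}

We write $H'$ for the derived subgroup of a group $H \subset \diff$, and $\Fix(H)$ for the set of points of $K$ fixed by all of $H$. A \emph{gap} of a closed set $M \subset K$ is a bounded connected component of $\R \setminus M$. There is a gap of $M$ between any two points of $M$.

\subsection{Extensions and slopes}

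Let $g \in \diff$. We call \emph{extension} of $g$ a diffeomorphism $\tilde g: I \to J$ as in Definition \ref{def} which moreover satisfies $g(I \cap K)=J \cap K$. As $g(I\cap K)$ is open in $K$, this condition can always be achieved by shrinking $I$ around a given point of $K$. So the domains of the extensions of $g$ cover $K$.

If $M \subset K$ is closed and $g(M)=M$, an extension is a monotone bijection which maps $I \cap M$ onto $J \cap M$. In particular, it sends each gap of $M$ whose endpoints lie in $I$ onto a gap of $M$.

As $K$ has no isolated point, the nonzero number $g'(x)=\tilde g'(x)$ depends only on $g$ and on $x \in K$, and it obeys the chain rule. We define the \emph{slope} of $g$ on $K \times K$ by
$$ D_g(x,y)=\frac{|g(y)-g(x)|}{|y-x|} \quad \text{if } x \neq y, \qquad D_g(x,x)=|g'(x)|. $$

\begin{lemma} \label{slope}
The function $\log D_g$ is Lipschitz on $K \times K$. In particular, $D_g$ is bounded and there is $L>0$ such that
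$$ D_g(x,y) \leq e^{L|y-z|}\, D_g(x,z) \qquad \text{for all } x,y,z \in K. $$
\end{lemma}

\begin{proof}
By compactness, it is enough to check that $\log D_g$ is locally Lipschitz. Off the diagonal, $D_g$ is a quotient of two positive locally Lipschitz functions. If $x$ and $y$ lie in the domain of an extension $\tilde g$, then
$$ D_g(x,y)=\int_0^1 |\tilde g'((1-t)x+ty)|\,dt. $$
Moving $x$ and $y$ by at most $\eta$ in this domain multiplies the integrand by at most $e^{\lambda\eta}$, where $\lambda$ is a Lipschitz constant of $\log|\tilde g'|$. This settles the points of the diagonal.
\end{proof}

\subsection{Two ways to obtain a free subsemigroup}

In the next two lemmas, all maps are bijections of a given set. The first lemma is the usual ping-pong lemma for semigroups.

\begin{lemma} \label{pingpong}
If $g_1(U)$ and $g_2(U)$ are disjoint subsets of a nonempty set $U$, then $g_1$ and $g_2$ generate a free semigroup.
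\end{lemma}

\begin{proof}
A positive word with leftmost letter $g_i$ sends $U$ into $g_i(U) \subsetneq U$. So the map defined by a word determines whether the word is empty and, if it is not, its leftmost letter. Cancel this letter and repeat.
\end{proof}

\begin{lemma} \label{shift}
Assume that the points $f^n(x)$, $n \geq 0$, are pairwise distinct, that $h$ fixes $f^n(x)$ for all large $n$, and that $h(x) \neq x$. Then $f$ and $fh$ generate a free semigroup.
\end{lemma}

\begin{proof}
Replace $x$ by the last point of its forward orbit which $h$ moves. Then both letters $f$ and $fh$ send $f^n(x)$ to $f^{n+1}(x)$ for every $n \geq 1$. A positive word $w$ of length $n$ sends $f(x)$ to $f^{n+1}(x)$, so the map it defines determines $n$. If $w=v \cdot f$, then $w(x)=v(f(x))=f^n(x)$. If $w=v \cdot fh$, then $w(x)=v(f(h(x))) \neq v(f(x))=f^n(x)$. So the map also determines the rightmost letter. Cancel this letter and repeat.
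\end{proof}

\section{Invariant sets which are finite in an interval} \label{sec:finite}

The following proposition will be applied twice, in Sections \ref{sec:fixed} and \ref{sec:end}.

\begin{proposition} \label{finite}
Let $G \subset \diff$ be a finitely generated group without free subsemigroup on two generators. Let $Y \subset K$ be a closed $G$-invariant set which meets a compact interval $I$. Then there is a closed $G$-invariant set $M \subset Y$ such that $M \cap I$ is finite and nonempty.
\end{proposition}

It rests on a lemma which holds for every finitely generated subgroup $G$ of $\diff$. We first use the lemma and prove it afterwards.

\begin{lemma} \label{contraction}
Let $M \subset K$ be closed and $G$-invariant, and let $a$ be an endpoint of a gap of $M$ which is not isolated in $M$. There exist a neighbourhood $U$ of $a$ in $K$, a summable family of positive numbers $(\ell(x))_{x \in G.a}$ and elements $(g_x)_{x \in G.a}$ of $G$ such that
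$$ g_x(U) \subset [x-\ell(x),x+\ell(x)] \qquad \text{for all } x \in G.a. $$
\end{lemma}

\subsection{Proof of Proposition \ref{finite}}

By compactness and Zorn's lemma, there is a set $M$ which is minimal among the closed invariant subsets of $Y$ that meet $I$. The orbit of every point of $M \cap I$ is then dense in $M$.

Assume that $M \cap I$ is infinite, and choose an endpoint $a \in I$ of a gap of $M$. If $a$ were isolated in $M$, it would lie in the orbit of every point of $M \cap I$. All these points would be isolated, and the compact set $M \cap I$ would be finite. Hence $a$ is not isolated in $M$, and Lemma \ref{contraction} applies. Moreover, as $G.a$ is dense in $M$, each point of $G.a$ is an accumulation point of $G.a$.

Take two points $z_1 \neq z_2$ of $G.a$ in the interior of $U$. As the family $\ell$ is summable, there are points $x_i \in G.a$ arbitrarily close to $z_i$ with $\ell(x_i)$ arbitrarily small. We can therefore arrange that $g_{x_1}(U)$ and $g_{x_2}(U)$ are disjoint subsets of $U$. By Lemma \ref{pingpong}, this contradicts the hypothesis on $G$. \qed

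\subsection{Proof of Lemma \ref{contraction}}

The point $a$ is accumulated by $M$ on exactly one side. Using extensions, we see that the same is true of each $x \in G.a$, so $x$ is an endpoint of exactly one component of $\R \setminus M$. Let $\ell(x)$ be the length of this component if it is bounded, and $1$ otherwise. A component has at most two endpoints, so $\Sigma=\sum_{x \in G.a} \ell(x)$ is finite.

Let $S$ be a finite symmetric generating set of $G$. We claim that there is $C>0$ such that, for all $s \in S$, $x \in G.a$ and $y \in K$,
\begin{equation} \label{onestep}
|y-x| \leq \ell(x) \quad \Longrightarrow \quad D_s(x,y) \leq e^{C\ell(x)}\, \frac{\ell(s(x))}{\ell(x)}.
\end{equation}
Fix $s$. By compactness, there is $\delta \in (0,1)$ such that any two points of $K$ at distance less than $\delta$ lie in the domain of one extension of $s$. If $\ell(x)<\delta$, let $x^*$ be the other endpoint of the gap of $M$ at $x$. Then $s(x)$ and $s(x^*)$ bound a gap of $M$, so that $\ell(s(x))/\ell(x)=D_s(x,x^*)$. Since $|y-x^*| \leq 2\ell(x)$, Lemma \ref{slope} gives \eqref{onestep} with $C=2L$. Only finitely many points $x$ satisfy $\ell(x) \geq \delta$, and $D_s$ is bounded, so a larger $C$ takes care of them. As $S$ is finite, the claim follows.

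Set
$$ U=\{ y \in K \ : \ |y-a| \leq e^{-C\Sigma}\,\ell(a) \}. $$
Given $x \in G.a$, let $g_x=s_n \cdots s_1$ be a shortest product of elements of $S$ which sends $a$ to $x$. The points $a_i=s_i \cdots s_1(a)$, $0 \leq i \leq n$, are pairwise distinct. For $y \in U$, put $y_i=s_i \cdots s_1(y)$ and $\rho_i=|y_i-a_i|/\ell(a_i)$. By \eqref{onestep}, if $\rho_i \leq 1$ then $\rho_{i+1} \leq e^{C\ell(a_i)}\rho_i$. Hence, by induction on $i$,
$$ \rho_i \leq \exp\Big(-C\Sigma+C\sum_{j<i}\ell(a_j)\Big) \leq 1. $$
For $i=n$, this reads $|g_x(y)-x| \leq \ell(x)$. \qed

\section{Behaviour of commutators near a fixed point} \label{sec:fixed}

\begin{proposition} \label{local}
Let $H \subset \diff$ be a finitely generated group without free subsemigroup on two generators. Let $p \in \Fix(H)$, and assume that $g'(p)>0$ for all $g \in H$. Then $\Fix(H')$ is a neighbourhood of $p$ in $K$.
\end{proposition}

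Let $S$ be a finite symmetric generating set of $H$. Choose an open interval containing $p$ on which every element of $S$ has an extension; these extensions are increasing. Let $q$ be a point of $K$ in this interval. We have to show that $q \in \Fix(H')$.

We may assume that $q \notin \Fix(H)$ and, after a reflection of the line, that $q>p$. We now replace $p$ by the largest point of $\Fix(H) \cap [p,q]$. For the rest of this section, we are thus in the following situation:
\begin{itemize}
\item each $s \in S$ fixes $p$ and has an increasing extension whose domain contains $[p,q]$;
\item the set $\Fix(H)$ does not meet $(p,q]$.
\end{itemize}
The proof has two steps, which we state as lemmas.

\begin{lemma} \label{first}
\begin{enumerate}
\item The orbit of $q$ accumulates on $p$ from the right.
\item There is a closed $H$-invariant set $M \subset K$ such that $M \cap (p,q]$ is the set of terms of a sequence $x_0>x_1>\cdots$ which converges to $p$.
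\item Each $h \in H'$ fixes $x_n$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{lemma} \label{second}
The group $H'$ fixes every point of $K \cap (p,x_0)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{local}]
By the two lemmas, the orbit of $q$ meets $\Fix(H')$. This set is $H$-invariant because $H'$ is normal in $H$, so it contains $q$.
\end{proof}

\subsection{First step: proof of Lemma \ref{first}}

For $x \in K \cap [p,q]$, let
$$ \varphi(x)=\min_{s \in S} s(x). $$
The map $\varphi$ is continuous and strictly increasing, it fixes $p$, and it sends each point into its own orbit. A point $x>p$ is moved by some $s \in S$, and if $s(x)>x$ then $s^{-1}(x)<x$. Hence $p<\varphi(x)<x$. The sequence $q_n=\varphi^n(q)$ therefore decreases to the only fixed point $p$ of $\varphi$, which proves the first assertion.

The image of $\varphi$ is all of $K \cap [p,q_1]$. Indeed, if $y$ is in this set, the points $s^{-1}(y)$, $s \in S$, lie in $[p,q]$, and $\varphi$ sends the largest of them to $y$. By Proposition \ref{finite}, there is a closed $H$-invariant set $M \subset K$ such that $M \cap [q_1,q_0]$ is finite and nonempty. As $\varphi$ preserves orbits, $\varphi^n$ maps this set onto $M \cap [q_{n+1},q_n]$, which is therefore finite and nonempty for every $n$. This proves the second assertion.

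Each $s \in S$ sends consecutive points of $M \cap (p,q]$ to consecutive points of $M$ in the same order, and $s(x_n)$ lies in $(p,q]$ when $n$ is large. So there is an integer $\tau(s)$ such that $s(x_n)=x_{n+\tau(s)}$ for all large $n$. By composition, every $g \in H$ has this property for a unique integer $\tau(g)$, and $\tau:H \to \mathbb{Z}$ is a morphism. It vanishes on $H'$, which proves the third assertion. \qed

\subsection{Second step: proof of Lemma \ref{second}}

As $K$ has no isolated point, every point of $K \cap (p,x_0)$ is a limit of left endpoints of gaps of $K$ contained in $[p,x_0]$. It is therefore enough to take such a gap $(a,b)$ and an element $h \in H'$, and to show that $h(a)=a$.

There is an index $m$ with $x_{m+1} \leq a<b \leq x_m$; put $c=x_m$. Choose $f \in S$ with $f(x_0)=\varphi(x_0)$. Then $f(x_0)=x_k$ for some $k \geq 1$, and the extension of $f$ maps $[p,x_0]$ increasingly onto $[p,x_k]$. Hence $f(x_n)=x_{n+k}$ for all $n \geq 0$. Let $a_n$, $b_n$, $c_n$ be the images of $a$, $b$, $c$ under $f^n$. Then $(a_n,b_n)$ is a gap of $K$ and
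$$ x_{m+nk+1} \leq a_n<b_n \leq c_n=x_{m+nk}. $$
In particular, the intervals $(a_n,c_n)$ are pairwise disjoint and converge to $p$.

Consider the ratios $r_n=(c_n-a_n)/(b_n-a_n)$. By Lemma \ref{slope},
$$ \frac{r_{n+1}}{r_n}=\frac{D_f(a_n,c_n)}{D_f(a_n,b_n)} \leq e^{L(c_n-b_n)}, $$
so $r_n \leq r_0\,e^{L(q-p)}$ for all $n$.

Let $\tilde h$ be an extension of $h$ near $p$. By Lemma \ref{first}, it fixes $c_n$ for all large $n$, so $\tilde h'(p)=1$. For large $n$, the mean value theorem applied to $\tilde h-\mathrm{id}$ gives
$$ \frac{|h(a_n)-a_n|}{b_n-a_n} \ \leq \ r_n \sup_{[a_n,c_n]}|\tilde h'-1| \ < \ 1. $$
The point $h(a_n)$ belongs to $K$, so it is not in the gap $(a_n,b_n)$. Hence $h(a_n) \leq a_n$ for all large $n$. The same argument applies to $h^{-1}$ and gives $h^{-1}(a_n) \leq a_n$, that is, $a_n \leq h(a_n)$, since $\tilde h$ is increasing.

Thus $h$ fixes $a_n=f^n(a)$ for all large $n$. The points $a_n$ are pairwise distinct and the semigroup generated by $f$ and $fh$ is not free, so $h(a)=a$ by Lemma \ref{shift}. \qed

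\section{End of the proof of Theorem \ref{main}} \label{sec:end}

Let $\Omega$ be the union of the interiors in $K$ of the sets $\Fix(H')$, where $H$ runs over the finite index subgroups of $G$. This set is open, and it is $G$-invariant because $g(\Fix(H'))=\Fix((gHg^{-1})')$.

Assume that $Y=K \setminus \Omega$ is not empty. Proposition \ref{finite}, applied with an interval $I$ containing $K$, provides a point $p \in Y$ with finite orbit. The subgroup
$$ H=\{ g \in G \ : \ g(p)=p \ \text{ and } \ g'(p)>0 \} $$
has finite index in $G$, so it is finitely generated. Proposition \ref{local} then shows that $p \in \Omega$, a contradiction.

Hence $\Omega=K$. By compactness, there are finite index subgroups $H_1,\ldots,H_r$ of $G$ such that the sets $\Fix(H_i')$ cover $K$. The subgroup $A=H_1 \cap \cdots \cap H_r$ has finite index in $G$. Its derived subgroup is contained in each $H_i'$, so it fixes every point of $K$. Therefore $A$ is abelian. \qed

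\end{document}
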